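\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,booktabs,cite}
\allowdisplaybreaks
\def\nn{\nonumber}
\def\sgn{\mathop{\rm sgn}}
\def\Y{\mathsf{Y}}
\def\rF{{\rm F}}
\def\rS{{\rm S}}
\def\KK{{\rm KK}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}

\begin{document}

\begin{center}
{\Large\bf The exact brane limit of the Kaluza-Klein Higgs\\[1mm]
contribution to dipole operators in RS models}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The Kaluza-Klein (KK) modes of a bulk Higgs field contribute to dipole operators in Randall-Sundrum (RS) models even when the Higgs width $1/(\beta T)$ goes to zero. This one-loop effect has so far been known only numerically. We compute its $\beta\to\infty$ limit in closed form for general fermion content, together with the leading correction, of order $\ln\beta/\beta$. The limit is the sum of a brane term and a bulk term. The brane term is described by four constants built from $\ln 3$ and the logarithm of the golden ratio. The bulk term comes from a five-dimensional Pauli interaction generated far outside the Higgs profile. It depends on the fermion bulk masses, violates flavour even for unitary Yukawa matrices, and implies that the Higgs profile near the brane does not determine the limit. For leptons with $c_L=-c_E=0.6$ we obtain $\mathcal A_\KK=1.19$ in the minimal and $\mathcal A^{cs}_\KK=2.64$ in the custodially protected model, compared with the published values $0.46\pm0.04$ and $1.4\pm0.2$. Where Higgs exchange dominates, the predicted $\mu\to e\gamma$ rate roughly doubles.
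\end{abstract}

\section{Introduction}

Dipole transitions such as $\mu\to e\gamma$ are among the most sensitive tests of flavour in the Randall-Sundrum model \cite{RS,APS,ABP,CGTT}. Their Wilson coefficient arises at one loop. Gauge-boson exchange is nearly aligned with the fermion mass matrix. For anarchic Yukawa couplings of order one, flavour violation is therefore dominated by Higgs exchange.

The Higgs contribution is sensitive to the way the Higgs field is localized. For a bulk Higgs with profile $z^{2+\beta}$, fermion modes with masses of order $\beta T$ leave a finite effect as $\beta\to\infty$, where $T$ is the KK scale. With the Higgs zero mode in the loop this effect is understood \cite{DKPR} and known analytically \cite{BDR}. Agashe, Azatov, Cui, Randall and Son \cite{AACRS} discovered that the KK Higgs tower does not decouple either.

Beneke, Moch and Rohrwild \cite{BMR} included the tower in the first complete calculation of the leptonic dipole coefficient. They integrated the 5D diagrams numerically, extrapolated in $\beta$, and summarized the outcome in three flavour-independent numbers,
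\begin{equation}
\mathcal A_\KK=0.46\pm0.04,\qquad \mathcal A^{cs}_\KK=1.4\pm0.2,\qquad
\mathcal B^{cs}_\KK=0.1\pm0.05 .
\label{old}
\end{equation}
The first multiplies $YY^\dagger Y$ in the minimal model, where the zero mode gives 1. The other two multiply $YY^\dagger Y$ and $Y_uY_u^\dagger Y$ in the custodial model, where the zero mode gives 2 and 0. Moch and Rohrwild \cite{MR} later observed a numerical dependence on the bulk masses, sizeable for quarks, but did not obtain a formula for it. The study of $b\to s\gamma$ in \cite{MNS} keeps only the scalar zero modes. We know of no analytic result for the tower.

In this paper we derive the limit analytically. The setting and the classification of loop-momentum regions are taken from \cite{BMR}. The new step is to separate the region $\ell\sim\beta T$ further in position space. A layer of thickness $1/(\beta T)$ at the IR brane reduces to a solvable problem on a flat half-line. The rest of the extra dimension contributes at the same order through a local operator. For leptons this second piece is the larger one, and our total disagrees with the first two numbers in (\ref{old}). We do not recompute the gauge and Higgs zero-mode contributions.

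Section~\ref{sec:setup} reduces the dipole coefficient to integrals over 5D propagators. Section~\ref{sec:limit} evaluates them, with the main result in (\ref{main})--(\ref{consts}). Section~\ref{sec:pheno} treats the minimal and custodial models and compares with earlier work, and Section~\ref{sec:sum} is a summary. The appendices contain the momentum integrals and an exactly solvable test of the bulk term.

\section{From the 5D theory to the dipole coefficient}
\label{sec:setup}

\subsection{Fields and couplings}

We use the bulk Higgs model of \cite{BMR}, set $T=1$, and write $t=Tz\in[\epsilon,1]$ for the conformal coordinate. The distance from the IR brane is $y=1-t$. After extracting $(t/\epsilon)^2$ from the fermions and $(t/\epsilon)^{3/2}$ from the Higgs field, all fields are normalized with measure $dt$, and
\begin{equation}
\mathcal L\supset-\bar\Psi_L\big[M_0+\lambda(t)\,\phi_\alpha\Y^\alpha\big]\Psi_R+{\rm h.c.},
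\qquad M_0=-\partial_t+\frac ct,\qquad \lambda^2=\frac{(\beta+1)\,t}{2}.
\label{lag}
\end{equation}
Here $\Psi$ collects all 5D fermions, $c$ is the diagonal matrix of bulk masses, $\phi_\alpha$ are the four real Higgs components, and the $\Y^\alpha$ are hermitian. The normalization of the Yukawa couplings agrees with that of \cite{BMR} up to $\cO(1/\beta)$.

The $\Y^\alpha$ connect two classes of fields. \emph{Doublet-type} fields, labelled $i,k$, have $\Psi_R=0$ on the IR brane. \emph{Singlet-type} fields, labelled $h,j$, have $\Psi_L=0$ there. The representations and the choice of the chirality that vanishes on the UV brane are arbitrary. The zero modes, where they exist, are
\begin{equation}
f_i=F_i\,t^{-c_i},\qquad f_j=F_j\,t^{c_j},\qquad
F_i^2=\frac{1-2c_i}{1-\epsilon^{1-2c_i}},\qquad
F_j^2=\frac{1+2c_j}{1-\epsilon^{1+2c_j}} .
\end{equation}
For a field without zero mode we put $F=0$. We assume $c_i-c_k<2$ and $c_h-c_j<2$, as holds for realistic parameters, and drop corrections suppressed by powers of $\epsilon$. The bulk masses are fixed as $\beta\to\infty$. As in \cite{BMR}, the cut-off lies far above $\beta T$.

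The Higgs mass operator is $-\partial_t^2+(\beta^2-\frac14)/t^2$, with zero mode $\phi^{(0)}=\sqrt{2(\beta+1)}\,t^{\beta+1/2}$. Apart from a reflection off the UV brane, the euclidean propagator of the KK modes is \cite{BMR}
\begin{equation}
\Delta_\KK(\ell;t,t')=\sqrt{tt'}\,I_\beta(\ell t_<)
\Big[K_\beta(\ell t_>)+\frac{K_{\beta+1}(\ell)}{I_{\beta+1}(\ell)}I_\beta(\ell t_>)\Big]
-\frac{\phi^{(0)}(t)\phi^{(0)}(t')}{\ell^2}.
\label{Dexact}
\end{equation}
The vacuum expectation value (vev) of $\phi_4$ turns the fermion mass operator into
\begin{equation}
M=M_0+\delta_\beta(t)V,\qquad V=v\Y^4,\qquad \delta_\beta=(\beta+1)\,t^{\beta+1}.
\end{equation}

\subsection{The one-loop amplitude}

We need the coefficient $C_{ij}$ of $\bar\psi_{Li}\sigma^{\mu\nu}\psi_{Rj}F_{\mu\nu}$ to first order in $v$, with $D_\mu=\partial_\mu-ieQA_\mu$. In the notation of \cite{BMR}, $C_{ij}=a_{ij}v/(\sqrt2\,T^2)$. For heavy scalars with couplings $-\phi_s\bar\psi_{Lm}g^s_{mn}\psi_{Rn}+{\rm h.c.}$, the standard result (Eqs.~(38)--(43) of \cite{Lavoura}) reads, in Feynman-parameter form,
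\begin{align}
C_{ij}={}&\frac{e}{32\pi^2}\sum_{n,s}\int_0^1\!dx\,
\frac{Q_\rF\,x^2-Q_\rS\,x(1-x)}{xM_n^2+(1-x)m_s^2}\nn\\
&\times\Big[g^s_{in}M_ng^s_{nj}+\frac{1-x}{2}\sum_l
\big(g^s_{in}g^{s*}_{ln}m_{lj}+m_{il}g^{s*}_{nl}g^s_{nj}\big)\Big].
\label{4D}
\end{align}
The loop fermion has mass $M_n$ and charge $Q_\rF$, the scalar carries charge $Q_\rS=Q-Q_\rF$, and $m_{ij}$ is the light-fermion mass matrix.

We sum the first term in the bracket with the kernel $G(\ell)=M^\dagger(\ell^2+MM^\dagger)^{-1}$. For a function $W(\ell,\ell')$ of separate fermion and scalar momenta define
\begin{gather}
\cN_1[W]=-\int_0^\infty\!d\ell\,\ell^2\,\partial_\ell W\big|_{\ell'=\ell},\qquad
\cN_2[W]=\int_0^\infty\!d\ell\,\ell^3\,\partial^2_\ell W\big|_{\ell'=\ell},\nn\\
I_\rF=\tfrac14(\cN_1+\cN_2),\qquad I_\rS=\tfrac14(3\cN_1-\cN_2).
\label{func}
\end{gather}
Take $W=M_n/[(\ell^2+M_n^2)(\ell'^2+m_s^2)]$ and combine denominators. Then $\cN_1=I_\rF+I_\rS$ gives the $x$ integral in (\ref{4D}) with numerator $xM_n$, and $I_\rF$ gives it with numerator $x^2M_n$. The first term of (\ref{4D}) is therefore $e\,(Q_\rF I_\rF-Q_\rS I_\rS)/(32\pi^2)$, evaluated on
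\begin{equation}
W=\int\! dt\,dt'\,\lambda(t)\lambda(t')\,
\psi_{Li}^\dagger(t)\,\Y^\alpha G(\ell;t,t')\,\Y^\alpha\psi_{Rj}(t')\,\Delta_\KK(\ell';t,t'),
\end{equation}
where $\psi_{Li}$ and $\psi_{Rj}$ are the wave functions of the light states.

The single power of $v$ can come from three places. First, $\psi_{Rj}$ acquires a component $\chi_kV_{kj}F_j$ in each doublet-type field. Solving $M\psi_{Rj}=\sum_k\psi_{Lk}m_{kj}$ with $\chi_k(1)=0$ gives, up to an overall factor $1+\cO(1/\beta)$,
\begin{equation}
\chi_k=-t^{c_k}\big[P_k(t)-t^{\beta+2+c_j-c_k}\big],\qquad
P_k(t)=\int_\epsilon^t dt'\,f_k(t')^2 .
\label{chi}
\end{equation}
If $k$ has no zero mode, $P_k=1$. Up to normalization, $\chi_k$ is the function $\mathcal E$ of \cite{BMR}. Its first term is \emph{not} localized near the brane. The coefficient of $F_iF_j\Y^\alpha_{ih}\Y^\alpha_{hk}V_{kj}$ in $W$ is
\begin{equation}
W_R=\int\! dt\,dt'\,\lambda(t)\lambda(t')\,t^{-c_i}\,G_h(t,t')\,\chi_k(t')\,\Delta_\KK(t,t'),
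\label{WR}
\end{equation}
where $G_h$ is the kernel at $v=0$.

Second, the vev can correct $\psi_{Li}$. Since $M_0^\dagger(c)=-M_0(-c)$, exchanging the chiralities reverses the signs of both $G$ and $\chi$. This term is thus (\ref{WR}) with $(c_i,c_h,c_k,c_j)\to-(c_j,c_k,c_h,c_i)$.

Third, the vev can be inserted in the loop. Varying $G$, we find the coefficient of $F_iF_j\Y^\alpha_{ih}V_{hk}\Y^\alpha_{kj}$ to be
\begin{align}
W_X&=\int\! dt\,dt'\,\lambda(t)\lambda(t')\,t^{-c_i}\,G'(t,t')\,t'^{\,c_j}\,\Delta_\KK(t,t'),\nn\\
G'&=-G_h\,\delta_\beta\,G_k+\ell^2\,(\ell^2+M_0^\dagger M_0)_h^{-1}\,\delta_\beta\,
(\ell^2+M_0M_0^\dagger)_k^{-1}.
\label{WX}
\end{align}

\section{The KK Higgs contribution at large $\beta$}
\label{sec:limit}

\subsection{Propagators}

Let $\ell=\beta p$, $\ell'=\beta p'$, $d=y-y'$, and let $\bar t$ be the midpoint of $t$ and $t'$. The uniform large-order expansion of the Bessel functions \cite{DLMF} turns (\ref{Dexact}) into
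\begin{equation}
\Delta_\KK\simeq\frac{e^{-\beta\kappa|d|}+\rho\,e^{-\beta\kappa(y+y')}}{2\beta\kappa}
-\frac{2e^{-\beta(y+y')}}{\beta p'^2},\qquad
\kappa=\sqrt{p'^2+\bar t^{-2}},\qquad \rho=\frac{\kappa+1}{\kappa-1},
\label{Dasy}
\end{equation}
with corrections smaller by a factor $1/\beta$. We call the first term direct and the second reflected. In the reflected term $\bar t$ can be set to 1.

The fermion kernel is $G_h=(\partial_t+c_h/t)K_h$, where $K_h=(\ell^2+M_0M_0^\dagger)^{-1}$ is symmetric and vanishes on the IR brane. For $\ell t\gg1$ its direct part is $e^{-\ell|d|}/(2\ell)$, with relative corrections $\cO((\ell t)^{-2})$ at $|d|\sim1/\ell$. Hence
\begin{equation}
G_h\simeq\frac12\Big[\sgn d+\frac{c_h}{\ell\,\bar t}\Big]e^{-\ell|d|}-\frac12\,e^{-\ell(y+y')} .
\label{Gasy}
\end{equation}
The term with $c_h$ must be kept, because it is the leading \emph{symmetric} part of the direct kernel. Corrections to $K_h$ do not compete with it. Indeed, the exact symmetric part is $\frac12(\partial_t+\partial_{t'}+c_h/t+c_h/t')K_h$, and $\partial_t+\partial_{t'}$ annihilates functions of $d$.

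At fixed $p$ all terms of $W_R$ and $W_X$ are confined to $y,y'\sim1/\beta$, with one exception. This is the product in $W_R$ of the two direct kernels and the smooth part $\bar\chi_k=-t^{c_k}P_k$ of (\ref{chi}). We call it the bulk term and the remainder the brane term. The region $p\ll1$ is examined in Section~\ref{sec:err}.

\subsection{The bulk term}
\label{sec:bulk}

The factor $\lambda(t)\lambda(t')\Delta_\KK$ is exactly symmetric in $t$ and $t'$. The antisymmetric part of $G_h$ therefore pairs only with the antisymmetric part of
\begin{equation}
f_i(t)\bar\chi_k(t')=f_i\bar\chi_k+\frac d2\,
\big(\bar\chi_k\partial_yf_i-f_i\partial_y\bar\chi_k\big)+\cO(d^2),
\end{equation}
where the right-hand side is evaluated at $\bar t$. Both pairings then have the same order in $\beta$, and the leading forms (\ref{Dasy}) and (\ref{Gasy}) suffice. Integrating over $d$ gives
\begin{gather}
\beta^2F_iW_R^{\rm bulk}=\frac14\int\! dt\;t\,\Big[\frac{c_h}{t}f_i\bar\chi_k\,w_1
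+\frac12\big(\bar\chi_k\partial_yf_i-f_i\partial_y\bar\chi_k\big)w_2\Big],
\label{Wbulk}\\
w_1=\frac1{p\kappa\sigma},\qquad w_2=\frac1{\kappa\sigma^2},\qquad \sigma=p+\kappa .\nn
\end{gather}
Within $1/\beta$ of the brane the range of $d$ is restricted. Since the integrand of (\ref{Wbulk}) is of order one, this changes the result only by $\cO(1/\beta)$.

Rewriting (\ref{func}) in terms of $p$ supplies the factor $\beta^2$. Rescaling $p\to p/t$ shows that the momentum integrals equal $t$ times their values at $t=1$. By Appendix~\ref{app:int} these are
\begin{equation}
I_\rF[w_1]=\frac{16}{15},\qquad I_\rS[w_1]=\frac4{15},\qquad
I_\rF[w_2]=\frac{16}{105},\qquad I_\rS[w_2]=\frac4{35}.
\label{Ibulk}
\end{equation}
The explicit wave functions satisfy
\begin{equation}
\bar\chi_k\partial_yf_i-f_i\partial_y\bar\chi_k=\frac{c_i+c_k}{t}\,f_i\bar\chi_k-F_kf_if_k .
\label{wronsk}
\end{equation}
Because $m_{kj}=F_kV_{kj}F_j$, the last term of (\ref{wronsk}) contributes
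\begin{equation}
-\frac18\,I_{\rF,\rS}[w_2]\;\Y^\alpha_{ih}\Y^\alpha_{hk}\,m_{kj}\int\! dt\,t^2f_if_k
\label{mterm}
\end{equation}
to $I_{\rF,\rS}[W]$.

We now show that (\ref{mterm}) cancels against the term with $m_{lj}$ in (\ref{4D}). The fermion kernel of that term is $(\ell^2+M_0^\dagger M_0)^{-1}$, which has the size of the $c_h$ term in (\ref{Gasy}). Its brane part is therefore $\cO(1/\beta)$. In the bulk, the fermion and the scalar carry a common momentum $q$ along the fifth dimension, and the local scalar mass is $\beta/t$. The mode sum then gives the density
\begin{equation}
\lambda^2\int\frac{dq}{2\pi}\,\frac1{q^2+(1-x)\beta^2/t^2}\;\to\;\frac{t^2}{4\sqrt{1-x}} .
\label{dens}
\end{equation}
Since $\int_0^1dx\,x^2\sqrt{1-x}=\frac{16}{105}$ and $\int_0^1dx\,x(1-x)^{3/2}=\frac4{35}$, the result is minus (\ref{mterm}). The term with $m_{il}$ cancels in the same way against the mirror diagram.

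What remains of the bulk term is
\begin{equation}
I^{\rm bulk}_{\rF,\rS}=-\frac{J}{4}\Big(c_h\,I_{\rF,\rS}[w_1]+\frac{c_i+c_k}{2}\,I_{\rF,\rS}[w_2]\Big),
\label{bulk}
\end{equation}
where, after one integration by parts,
\begin{equation}
J=\int_\epsilon^1\!dt\,t^{1-c_i+c_k}P_k(t)
=\frac1{2-c_i+c_k}\Big[1-F_k^2\,\frac{1-\epsilon^{3-c_i-c_k}}{3-c_i-c_k}\Big].
\label{J}
\end{equation}

Equation~(\ref{bulk}) has a simple interpretation. A heavy 5D scalar generates the Pauli operator $\bar\Psi\sigma^{MN}F_{MN}\Psi$. Its coefficient is a fermion mass times $\lambda^2$, divided by the scalar mass. Both $\lambda^2$ and the scalar mass grow like $\beta$, so the operator survives the limit. Its matrix element between $f_i$ and $\bar\chi_k$ is (\ref{bulk}).

\subsection{The brane term}
\label{sec:brane}

In this subsection we measure $y$ in units of $1/\beta$ and absorb the factor $\beta^2$ into $W$. The geometry becomes a flat half-line. The zero modes are constant, $\lambda^2=\frac12$, $\delta_\beta=e^{-y}$ and $\chi=e^{-y}-1$. We first use only the direct and reflected terms of (\ref{Dasy}), and subtract the Higgs zero mode at the end. With
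\begin{equation}
a=2p+1,\qquad n=2\kappa+1,\qquad D=\frac1{\sigma(\sigma+1)},\qquad
U=\frac1{2\sigma^2}+\frac1{2(\sigma+1)^2},
\end{equation}
the results involve $w_1$ and the functions
\begin{equation}
w_3=\frac{\rho}{\kappa\sigma^2},\quad w_4=\frac Da,\quad w_5=\frac{\rho D}{n},\quad
w_6=\frac D{a^2},\quad w_7=\frac{\rho U}{\kappa n},\quad w_8=\frac{\rho(U+D)}{\kappa a}.
\end{equation}
Every coordinate integral has the form $\int_{0<y<y'}e^{-ry-r'y'}=1/[r'(r+r')]$.

\subsubsection*{Vev on an external line}

With $\Sigma=y+y'$ the product of the kernels is
\begin{equation}
\lambda^2G_h\Delta=\frac1{8\kappa}\Big[\sgn d\;e^{-\sigma|d|}+\rho\,\sgn d\;e^{-p|d|-\kappa\Sigma}
-e^{-\kappa|d|-p\Sigma}-\rho\,e^{-\sigma\Sigma}\Big].
\end{equation}
Integrated against $e^{-y'}$, the four terms in the bracket give $D$, $\rho D/n$, $-(2\sigma+1)D/a$ and $-\rho D$. For the constant $-1$ in $\chi$, the first term belongs to the bulk and has already been counted. The other three give $0$, $1/(p\sigma)$ and $\rho/\sigma^2$. The sum is
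\begin{equation}
W_R^{\rm brane}=\tfrac18\,(w_1+w_3-2w_4-2w_5).
\label{WRb}
\end{equation}

\subsubsection*{Vev inside the loop}

Let $N(y,u)=\cosh(p\min(y,u))\,e^{-p\max(y,u)}/p$ be the Neumann Green function. Both inverse operators in (\ref{WX}) reduce to $N$, while $G_h(y,u)=\partial_uN(y,u)$ and $G_k(u,y')=-\partial_uN(u,y')$. Thus
\begin{equation}
G'(y,y')=\int_0^\infty\! du\,e^{-u}\big[\partial_uN(y,u)\,\partial_uN(u,y')+p^2N(y,u)N(u,y')\big],
\end{equation}
which is symmetric. For $y<y'$, the bracket takes the values
\[
e^{-p\Sigma}\cosh 2pu,\qquad e^{-py'-2pu}\cosh py,\qquad 2e^{-2pu}\cosh py\,\cosh py'
\]
in the ranges $u<y$, $y<u<y'$ and $u>y'$. Therefore
\begin{equation}
G'=e^{-py'}\Big[\frac{e^{(p-1)y}}{2(2p-1)}-\frac{e^{-py}}{(2p-1)a}+\frac{e^{-(p+1)y}}{2a}\Big]
+\frac{\cosh py}{a}\,e^{-(p+1)y'} .
\end{equation}
We multiply by $\Delta=e^{-\kappa y'}(e^{\kappa y}+\rho e^{-\kappa y})/(2\kappa)$ and integrate over $y<y'$. The other ordering compensates $\lambda^2=\frac12$. The pole at $2p=1$ cancels, because $pa-1=(2p-1)(p+1)$ and $a\sigma-n=(2p-1)(\sigma+1)$. This leaves
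\begin{equation}
4\kappa W_X=\frac1\sigma\Big(\frac{p+1}{pa}+\frac1{a^2}\Big)+\frac{a+1}{(\sigma+1)a^2}
+\frac\rho a\Big(\frac{\sigma+1}{n\sigma^2}+D+\frac1{n(\sigma+1)}\Big).
\end{equation}
Using $a+n=2(\sigma+1)$, we obtain
\begin{equation}
W_X=\tfrac14\,(w_1+2w_6+w_7+w_8).
\label{WXb}
\end{equation}

\subsubsection*{Subtraction of the zero mode}

The Higgs zero mode contributes a term $\omega(p)/p'^2$ to $W$, with $\omega(\infty)=0$. For such a term (\ref{func}) gives $I_\rF=I_\rS=\omega(0)/2$. Since $\rho\to4/p'^2$ as $p'\to0$, the residues of (\ref{WRb}) and (\ref{WXb}) are $\omega_R(0)=\frac13$ and $\omega_X(0)=\frac43$. In units of $e/(192\pi^2)$ the brane terms of the KK tower are thus
\begin{equation}
r_{\rF,\rS}=6I_{\rF,\rS}[W_R^{\rm brane}]-1,\qquad x_{\rF,\rS}=6I_{\rF,\rS}[W_X]-4 .
\label{rx}
\end{equation}

The subtracted numbers provide a check. They are the zero-mode contributions from $\ell\sim\beta T$. They should therefore equal the differences between the analytic results of \cite{BMR} for a narrow bulk Higgs and for an exactly brane-localized one. In the present units those differences are $1-0$ and $1-(-3)$, as required.

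\subsection{Small loop momenta and the leading correction}
\label{sec:err}

For $p\gtrsim1$ the approximations above have errors $\cO(1/\beta)$. The momentum integrals converge, since $\beta^2W=\cO(p^{-3})$. The cancellation of the pole in (\ref{Dasy}) at small $p'$ causes no loss of accuracy. All KK Higgs masses exceed $\beta$, so Cauchy's formula on the circle $|p'|=\frac12$ extends the approximation to $p'=0$.

The fermion kernels, however, have relative errors $\cO(1/(\ell t))$, which grow at small $\ell$. For $\ell\ll\beta$ and outside the layer $y\sim1/\beta$, the scalar propagator acts as the contact term $t^2\delta(t-t')/\beta^2$. Then
\begin{equation}
W_R\simeq\frac1{2\beta}\int\! dt\,t^{3-c_i}\,G_h(t,t)\,\bar\chi_k,\qquad
W_X\simeq\frac1{2\beta}\int\! dt\,t^{3-c_i+c_j}\,G'(t,t),
\label{contact}
\end{equation}
where $G_h(t,t)$ denotes the symmetric part. The layer itself contributes $\cO(\beta^{-2})$ to $W$. A relative error $1/\ell$ there changes $I_{\rF,\rS}$ by $\cO(1/\beta)$.

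By (\ref{contact}), the region $\ell t\lesssim1$ contributes $\cO(1/\beta)$. This includes loops of light fermions, whose infrared logarithm is cut off by their mass. The vicinity of the UV brane enters $W_R$ with the negligible weight $\epsilon^{2-c_i+c_k}$.

For $1\ll\ell\ll\beta$ we need the kernels to one more order in $1/\ell$:
\begin{equation}
G_h(t,t)\simeq\frac{c_h}{2\ell t}-\frac12\Big(1+\frac{c_h}\ell\Big)e^{-2\ell y},\qquad
G'(t,t)\simeq\frac{\ell^2\,e^{-2\ell y}}{(\ell-c_h)(\ell+c_k)} .
\end{equation}
The first expression follows from $G_h=(\partial_t+c_h/t)K_h$. In the second, the vev sits on the brane, where the product $G_hG_k$ in (\ref{WX}) vanishes. The denominators come from the boundary conditions $M_0\psi=0$ and $M_0^\dagger\psi=0$ of the two inverse operators. Expanding the weights in (\ref{contact}) to first order in $y$ gives $2\beta W={\rm const}/\ell+\gamma/\ell^2+\dots$, with
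\begin{equation}
\gamma_R=-\tfrac18\,(3-c_i+c_k+F_k^2-2c_h),\qquad
\gamma_X=-\tfrac14\,(3-c_i+c_j+2c_k-2c_h).
\end{equation}
The $1/\ell$ term is the small-$p$ limit of what we have already computed. The $1/\ell^2$ term adds $\gamma\ln\beta/\beta$ to $\cN_1$ and three times as much to $\cN_2$. It therefore adds $\gamma\ln\beta/\beta$ to $I_\rF$ and nothing to $I_\rS$. The omitted terms fall with a higher power of $\ell$ and contribute $\cO(1/\beta)$.

\subsection{Result}

Write $[Z]=Q_\rF Z_\rF-(Q-Q_\rF)Z_\rS$, where $Q_\rF$ is the charge of the loop fermion in the term in question. Combining (\ref{bulk}), (\ref{rx}) and the logarithmic correction, the KK Higgs tower gives
\begin{align}
C^\KK_{ij}=\frac{e\,F_iF_j}{192\pi^2T^2}\sum_{\alpha,h,k}\Big\{
\Y^\alpha_{ih}\Y^\alpha_{hk}V_{kj}\,[R]+V_{ih}\Y^\alpha_{hk}\Y^\alpha_{kj}\,[\bar R]
+\Y^\alpha_{ih}V_{hk}\Y^\alpha_{kj}\,[X]\Big\}.
\label{main}
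\end{align}
Up to corrections of order $1/\beta$,
\begin{align}
R_\rF&=r_\rF-J\Big(\frac85\,c_h+\frac4{35}(c_i+c_k)\Big)
-\frac34\,(3-c_i+c_k+F_k^2-2c_h)\frac{\ln\beta}\beta,\nn\\
R_\rS&=r_\rS-J\Big(\frac25\,c_h+\frac3{35}(c_i+c_k)\Big),\nn\\
X_\rF&=x_\rF-\frac32\,(3-c_i+c_j+2c_k-2c_h)\frac{\ln\beta}\beta,\nn\\
X_\rS&=x_\rS .
\label{RX}
\end{align}
Here $J$ is given by (\ref{J}). The function $\bar R$ is $R$ with $(c_i,c_h,c_k,F_k)\to(-c_j,-c_k,-c_h,F_h)$. The integrals of Appendix~\ref{app:int} give the constants
\begin{align}
r_\rF&=\frac{851}{2240}-\frac9{64}\ln3=0.2254,\nn\\
r_\rS&=\frac{157}{2240}-\frac3{64}\ln3=0.0186,\nn\\
x_\rF&=\frac{321}{10\sqrt5}\ln\frac{1+\sqrt5}2-\frac{493}{80}+\frac9{64}\ln3=0.9001,\nn\\
x_\rS&=\frac{159}{10\sqrt5}\ln\frac{1+\sqrt5}2-\frac{247}{80}-\frac9{64}\ln3=0.1798 .
\label{consts}
\end{align}
No expansion in the zero-mode factors $F$ has been made, so the result also holds for IR-localized fermions. It includes the KK Higgs part of the ``off-shell terms'' that were evaluated numerically in \cite{MR}.

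\section{Phenomenology}
\label{sec:pheno}

\subsection{Minimal and custodially protected model}

Consider a charged lepton or down-type quark of charge $Q_d$, whose doublet partner has charge $Q_u$. Neutral and charged Higgs exchange give the combinations
\begin{equation}
Z^0=Q_dZ_\rF,\qquad Z^\pm=Q_uZ_\rF-(Q_d-Q_u)Z_\rS .
\end{equation}
From now on $i,h,k,j$ are generation indices, and (\ref{main}) takes the form
\begin{equation}
a^{H,\KK}_{ij}=\frac{e\,F_iF_j}{192\pi^2}\sum_{h,k}
\Big[Y_{ih}Y^\dagger_{hk}\,\mathcal K^d+(Y_u)_{ih}(Y_u^\dagger)_{hk}\,\mathcal K^u\Big]Y_{kj}.
\end{equation}
In $\mathcal K^u$, the parameter $c_h$ is the bulk mass of the up-type or neutrino singlet.

In the minimal model, the loop on the doublet line contains the down-type singlet with a neutral Higgs, or the up-type singlet with a charged one. The loop on the singlet line contains either member of the doublet. The internal insertion requires one $\Phi$ and one $\tilde\Phi$ vertex, and has a minus sign from $\tilde\Phi=(\phi^{0*},-\phi^-)$. Hence
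\begin{equation}
\mathcal K^d=R^0+\bar R^0+\bar R^\pm,\qquad \mathcal K^u=R^\pm-X^\pm .
\label{Kmin}
\end{equation}
For leptons $Y_u$ is absent in this model.

In the custodial model of \cite{MRcs,BMR}, the Higgs field and the bi-doublet $\xi$ are SO(4) vectors. The two triplets form an antisymmetric tensor $\mathcal T$ with a common bulk mass. The couplings are $Y\bar\xi_b\mathcal T_{b\alpha}\phi_\alpha+Y_u\bar\xi_\alpha\phi_\alpha S$, where $S$ is the singlet, and the $\mathcal T$ propagator carries $\delta_{bb'}\delta_{\alpha\alpha'}-\delta_{b\alpha'}\delta_{\alpha b'}$. The directions $1,2$ are charged and $3,4$ are neutral. The external doublet has $b\in\{1,2\}$, and we denote the tensor of the external singlet by $\tau$. The three terms of (\ref{main}) then contain
\begin{equation}
\sum_\alpha(1-\delta_{b\alpha})\,\tau_{b4},\qquad\quad
\tau_{b4}-\tau_{4b},\qquad\quad \tau_{b4}.
\end{equation}
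Relative to the mass term $\tau_{b4}$, the weights of (neutral, charged) exchange are $(2,1)$, $(1,1)$ and $(1,0)$. In $\bar R$ the SU(2)$_L$ triplet drops out of the external line, because the two triplets involve orthogonal complex combinations of the directions 3 and 4. Exchange of $S$ gives $\tau_{b4}$ in the first term and $\tau_{4b}$ in the third, both with a charged scalar. Thus
\begin{equation}
\mathcal K^d=2R^0+R^\pm+\bar R^0+\bar R^\pm+X^0,\qquad \mathcal K^u=R^\pm-X^\pm .
\label{Kcs}
\end{equation}

The chromomagnetic coefficient follows from $e\to g_s$ and $Q_d=Q_u=1$. As a check, set all $R$, $\bar R$ and $X$ equal to 1, their value for the Higgs zero mode. Then $\mathcal K^u=0$, and $\mathcal K^d$ equals $Q_d+2Q_u$ in the minimal model and twice that in the custodial model. These are the zero-mode charge factors of \cite{BMR,MR}.

\subsection{Estimates for leptons}

For leptons $Q_u=0$, and the constants (\ref{old}) are replaced by the flavour-dependent functions
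\begin{align}
\mathcal A_\KK&=R_\rF+\bar R_\rF-\bar R_\rS,\nn\\
\mathcal A^{cs}_\KK&=2R_\rF-R_\rS+\bar R_\rF-\bar R_\rS+X_\rF,\nn\\
\mathcal B^{cs}_\KK&=X_\rS-R_\rS\big|_{c_h=c_\nu}.
\label{ABlep}
\end{align}
Take $\beta\to\infty$ and common bulk masses $c_L=-c_E=c$, with $F^2\ll1$. Then $J=\frac12$, and
\begin{equation}
\mathcal A_\KK=0.432+\frac{44}{35}\,c,\qquad
\mathcal A^{cs}_\KK=1.539+\frac{64}{35}\,c,\qquad
\mathcal B^{cs}_\KK=0.161+\frac3{35}\,c+\frac{c_\nu}5 .
\label{ABnum}
\end{equation}

At $c=0.6$, a typical value for electrons and muons, $\mathcal A_\KK=1.19$ and $\mathcal A^{cs}_\KK=2.64$. The tower thus contributes more than the zero mode. The total coefficient of $YY^\dagger Y$ rises from $1.46$ to $2.19$ in the minimal model, and from $3.4$ to $4.64$ in the custodial model.

Where this structure dominates, ${\rm Br}(\mu\to e\gamma)$ increases by factors of about $2.2$ and $1.9$. Since the rate scales as $T^{-4}$, the lower bound on $T$ at such a parameter point rises by $22\%$ and $17\%$. The experimental limit has meanwhile improved from $5.7\times10^{-13}$ to $1.5\times10^{-13}$ \cite{MEG}. Together, the two changes strengthen the bound by factors of about $1.7$ and $1.6$. These numbers are rescalings at common $c$; we have not repeated the parameter scan of \cite{BMR}.

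The bulk term also changes the flavour structure. Suppose that $YY^\dagger=Y_\star^2\,\mathbf 1$ in the minimal model. With a constant $\mathcal A_\KK$, the leading Higgs dipole would be proportional to the 4D Yukawa matrix $y_{ij}=F_iY_{ij}F_j$, and would conserve flavour. Now put $c_{L_i}=c+\delta_{L_i}$ and $c_{E_j}=-c-\delta_{E_j}$, and linearize (\ref{ABlep}). Each term then depends on only one flavour index, and unitarity replaces $\delta_{L_k}$ by $\delta_{L_i}$ and $\delta_{E_h}$ by $\delta_{E_j}$. Including the zero mode, we find
\begin{equation}
a^H_{ij}=\frac{Qe\,Y_\star^2}{192\pi^2}\,y_{ij}\Big[1+\mathcal A_\KK(c)
+\frac{17}{35}\,\delta_{L_i}+\frac{27}{35}\,\delta_{E_j}+\cO(\delta^2,F^2)\Big].
\end{equation}
The electron and muon bulk masses differ by about $0.09$. The resulting non-universality of $a^H_{ij}/y_{ij}$ is about $10^{-5}\,Y_\star^2$. The gauge contribution has a non-universality of $(1\text{--}2)\times10^{-5}$ \cite{BMR}, so the two are comparable already at $Y_\star=1$.

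\subsection{Discussion}

Table~\ref{tab:cmp} compares (\ref{RX}) with the four numerical ratios in Appendix~B of \cite{BMR}. With the assignment shown, (\ref{ABlep}) turns those ratios into $0.46$, $1.42$ and $0.07$, in agreement with (\ref{old}). The two calculations thus use the same group factors.

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\toprule
 & $R_\rF$ & $R_\rS$ & $X_\rF$ & $X_\rS$\\
\midrule
brane term & 0.225 & 0.019 & 0.900 & 0.180\\
bulk term & 0.411 & 0.069 & 0 & 0\\
limit $\beta\to\infty$ & 0.637 & 0.087 & 0.900 & 0.180\\
$\ln\beta/\beta$ term at $\beta=250$ & $-0.070$ & 0 & $-0.139$ & 0\\
\midrule
Ref.~\cite{BMR} & 0.27(1) & 0.08(1) & 0.77(8) & 0.15(5)\\
\bottomrule
\end{tabular}
\caption{The analytic result for $c_L=-c_E=0.6$ and the published extrapolations.}
\label{tab:cmp}
\end{table}

The values of $R_\rS$ and $X_\rS$ agree within the quoted errors. For $X_\rF$ the difference is $1.6$ times the quoted error. It has the sign and size of our logarithmic correction at $\beta\approx200$--$300$, the largest values reached in \cite{BMR}, where slow convergence of this diagram was noted.

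For $R_\rF$ the disagreement is real. The published value is close to the brane term alone, and so are the three coefficients (\ref{old}). The scaling argument in \cite{BMR} treats all coordinate differences as $\cO(1/\beta)$. This does not apply to the zero-momentum propagator on the external line, as (\ref{chi}) shows. The bulk-mass dependence seen in \cite{MR} was found mainly in the diagrams with the vev on an external line, as (\ref{RX}) predicts. We cannot, however, determine from the published information why the numerical value of $R_\rF$ differs from ours. Appendix~\ref{app:flat} therefore confirms the bulk term in a setting where the coordinate integrals can be done without any expansion.

The bulk term also shows that the brane limit of a bulk Higgs is not unique. Replace the local Higgs mass $\beta/t$ by $\beta/t^{1+s}$, with fixed $s\ge0$, and retune the brane potentials to keep the zero mode light. The profile near the brane still tends to $e^{-\beta y}$, so the brane term and the zero-mode contribution are unchanged. In Section~\ref{sec:bulk} the momentum integrals are inversely proportional to the local mass. Hence
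\begin{equation}
J\to\int_\epsilon^1\!dt\,t^{1+s-c_i+c_k}P_k(t),
\end{equation}
which equals $1/(2+s)$ for light leptons with common bulk masses. At $c=0.6$ this family realizes every value of $\mathcal A_\KK$ between $0.43$ and $1.19$. The profile independence found in \cite{BMR} for the zero mode therefore does not extend to the tower. The full coefficient depends on the Higgs action in regions where the vev is exponentially small.

\section{Summary}
\label{sec:sum}

We have determined the $\beta\to\infty$ limit of the one-loop KK Higgs contribution to electromagnetic and chromomagnetic dipole operators in RS models. Equations (\ref{main})--(\ref{consts}) replace the numerical extrapolations used so far. Combined with the known zero-mode terms, they make the Higgs-exchange contribution fully analytic in this limit.

A large part of the effect comes from a Pauli operator in the bulk. It makes the coefficient depend on the fermion bulk masses and on the Higgs mass away from the brane. With it included, the Higgs-induced $\mu\to e\gamma$ rate is about twice the previous prediction. The limit is approached as $\ln\beta/\beta$, with the coefficients given in (\ref{RX}). We have not computed the non-logarithmic $1/\beta$ terms, which are needed for precise predictions at moderate $\beta$.

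\appendix

\section{Momentum integrals}
\label{app:int}

The derivatives in (\ref{func}) act on $p$ at fixed $\kappa$, $\rho$ and $n$. Afterwards $\kappa^2=p^2+1$, and the variable $\xi=1/\sigma\in(0,1]$ makes all integrands rational:
\begin{gather}
p=\frac{1-\xi^2}{2\xi},\qquad \kappa=\frac{1+\xi^2}{2\xi},\qquad
|dp|=\kappa\,\frac{d\xi}\xi,\qquad \rho=\Big(\frac{1+\xi}{1-\xi}\Big)^2,\nn\\
a=\frac A\xi,\qquad n=\frac B\xi,\qquad A=1+\xi-\xi^2,\qquad B=1+\xi+\xi^2 .
\end{gather}
Write $\cN_m[w]=\int_0^1d\xi\,\nu_m$ and $q=(1-\xi^2)/2$. The integrands without $A$ are
\begin{align}
w_1:\quad&\nu_1=1+q,\qquad \nu_2=2(1+q+q^2),\nn\\
w_2:\quad&\nu_1=2q^2,\qquad \nu_2=6q^3,\nn\\
w_3:\quad&\nu_1=\tfrac12(1+\xi)^4,\qquad \nu_2=\tfrac32\,q\,(1+\xi)^4,\nn\\
w_5:\quad&8\nu_1=(2+\xi)B-1-\xi+B'/B,\nn\\
&8\nu_2=(3-2\xi^2-\xi^3)B-2-\xi(1-\xi)(2+\xi)+2B'/B,\nn\\
w_7:\quad&4\nu_1=\xi(1+\xi)(2+\xi),\nn\\
&\tfrac83\nu_2=\xi(1-\xi^2)(1+\xi)(2+\xi)-1-\xi(1-\xi)+B'/B .
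\end{align}
For the others, define
\begin{gather}
\mu=\tfrac14(1-\xi)(1+\xi^2),\qquad u=(1-\xi^2)/A,\nn\\
d_1=\tfrac12(1-\xi)(2+\xi),\qquad d_2=\tfrac12(1-\xi)^2(3+3\xi+\xi^2),\nn\\
\pi_0=(2+3\xi+\xi^2)^2,\qquad \pi_1=(2+3\xi+\xi^2)(2+2\xi+\xi^2),\nn\\
\pi_2=12+24\xi+26\xi^2+14\xi^3+3\xi^4 .
\end{gather}
Averaging over $\xi\leftrightarrow1-\xi$, which we denote by $\cong$, preserves the integral and leaves a Laurent polynomial in $A$:
\begin{align}
w_4:\quad \nu_1&=\frac\mu A(d_1+u)\cong\frac1{16}\Big(\frac{10}{A^2}-\frac4A-7+5A\Big),\nn\\
\nu_2&=\frac\mu A(d_2+2d_1u+2u^2)\nn\\
&\cong\frac1{16}\Big(-\frac{20}{A^3}+\frac{62}{A^2}-\frac{20}A-9-9A+7A^2\Big),\nn\\
w_6:\quad \nu_1&=\frac{\mu\xi}{A^2}(d_1+2u)\cong
\frac1{16}\Big(\frac{20}{A^3}-\frac{47}{A^2}+\frac{26}A+3-2A\Big),\nn\\
\nu_2&=\frac{\mu\xi}{A^2}(d_2+4d_1u+6u^2)\nn\\
&\cong\frac1{16}\Big(-\frac{120}{A^4}+\frac{300}{A^3}-\frac{248}{A^2}+\frac{61}A-3+12A-2A^2\Big),\nn\\
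w_8:\quad \nu_1&=\frac\xi4\Big(\frac{\pi_1}A+\frac{\pi_0}{A^2}\Big)\cong
\frac18\Big(\frac{145}{A^2}-\frac6A-88+15A\Big),\nn\\
\nu_2&=\frac{\xi q}4\Big(\frac{\pi_2}A+\frac{4\pi_1}{A^2}+\frac{4\pi_0}{A^3}\Big)\nn\\
&\cong\frac1{16}\Big(-\frac{940}{A^3}+\frac{872}{A^2}+\frac{62}A+339-382A+49A^2\Big).
\end{align}
Let $L_m=\int_0^1d\xi\,A^{-m}$. Then $L_{-1}=\frac76$, $L_{-2}=\frac{41}{30}$ and
\begin{equation}
L\equiv L_1=\frac4{\sqrt5}\ln\frac{1+\sqrt5}2=0.860818\ldots
\end{equation}
Integrating the derivative of $(\xi-\frac12)A^{-m}$ gives $1=(1-2m)L_m+\frac52mL_{m+1}$. Hence $L_2=(2+2L)/5$, $L_3=(11+6L)/25$ and $L_4=(32+12L)/75$. The results are:
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{ccc@{\qquad}ccc}
\toprule
 & $\cN_1$ & $\cN_2$ & & $\cN_1$ & $\cN_2$\\
\midrule
$w_1$ & $\frac43$ & $\frac{44}{15}$ & $w_5$ & $\frac{13}{32}+\frac18\ln3$ & $\frac9{80}+\frac14\ln3$\\
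$w_2$ & $\frac4{15}$ & $\frac{12}{35}$ & $w_6$ & $\frac34L-\frac7{12}$ & $\frac{73}{80}L-\frac{19}{30}$\\
$w_3$ & $\frac{31}{10}$ & $\frac{15}7$ & $w_7$ & $\frac9{16}$ & $\frac38\ln3-\frac{11}{160}$\\
$w_4$ & $\frac{17}{96}$ & $\frac{91}{240}$ & $w_8$ & $\frac{13}2L-\frac{25}{16}$ & $\frac{463}{40}L-\frac{209}{32}$\\
\bottomrule
\end{tabular}
\end{center}
The entries for $w_1$ and $w_2$ give (\ref{Ibulk}). For (\ref{WRb}) and (\ref{WXb}) we obtain
\begin{align}
\cN_1[W_R^{\rm brane}]&=\frac{49}{120}-\frac{\ln3}{32},&
\cN_2[W_R^{\rm brane}]&=\frac{573}{1120}-\frac{\ln3}{16},\nn\\
\cN_1[W_X]&=2L-\frac5{24},&
\cN_2[W_X]&=\frac{67}{20}L-\frac{37}{30}+\frac{3\ln3}{32}.
\end{align}
Inserting these values into (\ref{func}) and (\ref{rx}) yields (\ref{consts}).

\section{An exactly solvable example}
\label{app:flat}

Consider (\ref{WR}) on a flat half-line with unit Higgs mass and $\lambda^2=\frac12$. Replace $c/t$ by small constant masses $b_i$, $b_h$ and $b_k=b_j$, with $b_k>b_i$, and take $P_k=1$. The scalar propagator (\ref{Dasy}) is now exact, with $\beta=\bar t=1$. The external wave functions are $e^{b_iy}$ and $\chi=-e^{-b_ky}(1-e^{-y})$. With $E=\sqrt{p^2+b_h^2}$, the exact fermion kernel is
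\begin{equation}
G_h=\frac12\Big(\sgn d+\frac{b_h}E\Big)e^{-E|d|}-\frac12\Big(1+\frac{b_h}E\Big)e^{-E(y+y')} .
\end{equation}
The brane limit corresponds to $b_i,b_h,b_k\to0$ at fixed ratios. All terms of $W_R$ but one are continuous there, and reproduce the brane term of Section~\ref{sec:brane}. The exception is the product of the direct kernels with $-e^{-b_ky'}$. Its integral is exactly
\begin{equation}
-\frac1{8\kappa(b_k-b_i)}\Big[\frac{1+b_h/E}{E+\kappa-b_i}-\frac{1-b_h/E}{E+\kappa+b_k}\Big]
\;\longrightarrow\;-\frac1{4(b_k-b_i)}\Big[b_h\,w_1+\frac{b_i+b_k}2\,w_2\Big].
\end{equation}
The limit is finite and depends on the ratios of the fermion masses, although these are negligible compared with the Higgs mass. It agrees in sign and normalization with (\ref{bulk}), with $J$ replaced by the flat overlap $\int_0^\infty dy\,e^{(b_i-b_k)y}=1/(b_k-b_i)$.

\end{document}
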